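\documentclass[a4paper,12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Log}{Log}

\title{The stability problem for logarithmic foliations of arbitrary codimension}
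\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction}

Let $f_1,\dots,f_\ell$ be homogeneous polynomials of degrees $d_1,\dots,d_\ell$ defining smooth hypersurfaces with normal crossings in the complex projective space $\PP^n$, and put $d=\sum d_j$. If we choose $p$ independent forms
$$\omega_k=\sum_{j=1}^{\ell}\lambda_{kj}\frac{df_j}{f_j},\qquad \lambda_{kj}\in\CC,\quad \sum_{j=1}^{\ell} d_j\lambda_{kj}=0,$$
then the twisted $p$-form
\begin{equation}\label{eq:eta}
\eta=f_1\cdots f_\ell\;\omega_1\wedge\dots\wedge\omega_p\in H^0(\PP^n,\Omega^p_{\PP^n}(d))
\end{equation}
defines a singular foliation of codimension $p$, called a \emph{logarithmic foliation}. The \emph{stability problem} asks whether, for $p\le n-2$, these foliations fill a dense subset of an irreducible component of the space of all foliations. The difficulty is that a deformation of $\eta$ comes with no hypersurfaces: they have to be reconstructed from the foliation.

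The first results concern codimension one. G\'omez-Mont and Lins Neto treated two poles in 1991, \cite{GL}, and Calvo-Andrade any number of poles in 1994, \cite{CA}. Cukierman, Gargiulo Acea and Massri later gave an algebraic proof and showed that these components are generically reduced, \cite{CGM}. In higher codimension, Cukierman, Pereira and Vainsencher settled the case $\ell=p+1$, in which the leaves are the fibres of a rational map, \cite{CPV}. Further cases with few poles follow from the stability of foliations with split tangent sheaf and of their pull-backs, \cite{CP}, \cite{GMQV}. Gargiulo Acea proved stability for $p=2$ under a balancing condition on the degrees, \cite{GA}.

The general problem was posed by Cerveau and Lins Neto in \cite{CLN}. They also asked when a logarithmic $p$-form that defines a foliation is a product of logarithmic $1$-forms. For poles with normal crossings, they proved that it is if $p=2$ or $\ell\le p+2$. As far as we know, both questions have remained open in general.

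In this paper we answer the first question for all $p$, $\ell$ and $d_1,\dots,d_\ell$ not covered by \cite{CA} and \cite{CPV}, and the second one for all poles with normal crossings. Our arguments work on an arbitrary smooth projective variety, which is also allowed to deform.

Chapter 2 fixes the notation and collects the results that we quote.

In chapter 3 we prove that, for $p\le n-2$, a logarithmic $p$-form on $\PP^n$ that is decomposable at a general point is a product of global logarithmic $1$-forms (theorem \ref{t:dec} and corollary \ref{c:dec}).

Chapter 4 contains the main result. Take a logarithmic foliation of codimension $2\le p\le n-2$ on a smooth projective $n$-fold, with ample poles and \emph{non-resonant} residues. Then every deformation of the variety together with the foliation comes from a unique deformation of the poles and of the space of $1$-forms (theorem \ref{t:main} and corollary \ref{c:families}). As in \cite{GL} and \cite{CA}, we look for the hypersurfaces as separatrices along the singular set of the foliation. We construct them only formally, by solving a homological equation of Poincar\'e type, and then apply a Lefschetz theorem for formal completions.

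Finally, in chapter 5 we come back to $\PP^n$. For $2\le p\le n-2$ and $\ell\ge p+2$, the foliations (\ref{eq:eta}) are dense in a generically reduced irreducible component of dimension
$$\sum_{j=1}^{\ell}\binom{n+d_j}{n}-\ell+p(\ell-1-p)$$
(theorem \ref{t:comp}). A general member determines its poles (theorem \ref{t:torelli}), so that different partitions of $d$ give different components. We also give a finite list of inequalities on the residues which guarantees that the space of foliations is smooth at $\eta$ (theorem \ref{t:finite}).

\chapter{Preliminaries}

\section{Arrangements and logarithmic forms}

Throughout, $X$ is a smooth connected projective variety of dimension $n\ge 3$ over $\CC$.

\begin{definition}
An \emph{arrangement with normal crossings} on $X$ is a set $\cD=\{D_1,\dots,D_\ell\}$ of smooth irreducible hypersurfaces such that, at each point, the local equations of the $D_j$ through that point are part of a system of coordinates. We say that $\cD$ is \emph{ample} if every $D_j$ is ample.
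\end{definition}

We write $D=\sum D_j$ and $D_I=\bigcap_{j\in I}D_j$. If $\cD$ is ample and $|I|<n$, then $D_I$ is smooth, connected and of dimension $n-|I|$. Moreover, a closed subset of $X$ that misses $D_I$ has dimension less than $|I|$.

Let $E=\Omega^1_X(\log D)$ be the bundle of $1$-forms with logarithmic poles. Its dual $E^\vee$ is the sheaf of vector fields tangent to all the $D_j$, and there is a residue sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Omega^1_X\longrightarrow E\xrightarrow{(\res_j)}\bigoplus_{j=1}^{\ell}\cO_{D_j}\longrightarrow0.
\end{equation}
We put $W=H^0(X,E)$. The elements of $W$ have constant residues, and they are closed, \cite[3.2.14]{De}. If $\cD$ is ample, $|I|=p<n$ and $\tau\in H^0(X,\wedge^pE)$, the contraction of $\tau|_{D_I}$ with the $p$ functionals $\res_j$, $j\in I$, is a constant. We denote it by $\res_I\tau$.

\begin{lemma}\label{l:Pn}
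Let $X=\PP^n$ and $D_j=\{f_j=0\}$, with $\deg f_j=d_j$. Then
$$W=\Big\{\sum\lambda_j\frac{df_j}{f_j}\;\Big|\;\sum d_j\lambda_j=0\Big\}.$$
If $1\le p\le n-1$ and $0\ne\tau\in H^0(\PP^n,\wedge^pE)$, then $\res_I\tau\ne0$ for some $I$.
\end{lemma}

\begin{proof}
By a theorem of Ancona (see Angelini, \cite[Theorem 4.2]{An}) there is an exact sequence of vector bundles
$$0\longrightarrow P\longrightarrow Q\longrightarrow E\longrightarrow0,\qquad P=\bigoplus_j\cO(-d_j),\quad Q=\cO(-1)^{n+1}\oplus\cO^{\ell-1}.$$
Hence $\dim W=\ell-1$, which gives the first claim. The bundle $\wedge^pE$ is resolved by the bundles $S^kP\otimes\wedge^{p-k}Q$, $0\le k\le p$. They are sums of line bundles and $p<n$, so $H^0(\wedge^pQ)=\wedge^pW$ surjects onto $H^0(\wedge^pE)$. Thus $\tau=\sum_I\tau_I\bigwedge_{j\in I}df_j/f_j$ with $\tau_I\in\CC$, and $\res_I\tau=\pm\tau_I$.
\end{proof}

\section{Foliations and their deformations}

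We describe foliations by twisted forms, as in \cite{dM} and \cite{CPV}.

\begin{definition}
A \emph{foliation of codimension $p$} on $X$ is a pair $\cF=(L,\eta)$, taken up to isomorphism. Here $L$ is a line bundle and $\eta\in H^0(X,\Omega^p_X\otimes L)$ vanishes in codimension at least two and satisfies
\begin{equation}\label{eq:fol}
\iota_v\eta\wedge\eta=0,\qquad \iota_v\eta\wedge d\eta=0
\end{equation}
for all local sections $v$ of $\wedge^{p-1}T_X$, in any local trivialization of $L$.

We denote by $\Fol_p(n,d)$ the locally closed subscheme of $\PP H^0(\PP^n,\Omega^p_{\PP^n}(d))$ defined by these conditions.
\end{definition}

The letter $A$ always stands for a local Artinian $\CC$-algebra with residue field $\CC$. A \emph{small extension} is a surjection $A'\to A$ whose kernel $\CC\varepsilon$ has dimension one. Every $A$ is obtained from $\CC$ by a sequence of small extensions.

\begin{definition}
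A \emph{deformation} of $(X,\cF)$ over $A$ is a triple $(X_A,L_A,\eta_A)$ that reduces to $(X,L,\eta)$. Here $X_A$ is flat over $A$, $L_A$ is a line bundle on it, and $\eta_A$ is a section of $\Omega^p_{X_A/A}\otimes L_A$ satisfying (\ref{eq:fol}).
\end{definition}

\begin{remark}\label{r:kernel}
On the open set where $\eta\ne0$, the first equations in (\ref{eq:fol}) are the Pl\"ucker relations. They say that locally $\eta_A=\alpha_1\wedge\dots\wedge\alpha_p$, where the $\alpha_k$ are part of a frame of $\Omega^1_{X_A/A}$. The second equations then give $\alpha_k\wedge d\eta_A=0$, that is $d\alpha_k\wedge\eta_A=0$. So on this open set the kernel of $\eta_A$ is a subbundle of $T_{X_A/A}$ of rank $n-p$, closed under the Lie bracket and compatible with base change. Nothing is assumed about the kernel at the zeros of $\eta$.
\end{remark}

\section{Two extension results}

The first result is a standard consequence of the vanishing of local cohomology below the depth.

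\begin{lemma}\label{l:hartogs}
Let $Y$ be a smooth variety, $B\subset Y$ a closed subset of codimension at least $2$ and $G$ a vector bundle on $Y$. The restriction $H^k(Y,G)\to H^k(Y\setminus B,G)$ is bijective for $k=0$ and injective for $k=1$. If $B$ has codimension at least $3$, it is bijective also for $k=1$. The statement for $k=0$ holds as well for vector bundles on a flat deformation $Y_A$.
\end{lemma}

The second one belongs to Grothendieck's Lefschetz theory.

\begin{theorem}[Hartshorne 1970, {\cite[Theorem III.3.4]{Ha}}]\label{t:lef}
Let $Y$ be a smooth projective variety of dimension $m$. Let $Z\subset Y$ be a closed subset such that $Y\setminus Z$ has coherent cohomological dimension less than $m-1$, and let $\widehat Y$ be the completion of $Y$ along $Z$. Then, for every vector bundle $G$ on $Y$, the map $H^k(Y,G)\to H^k(\widehat Y,\widehat G)$ is bijective for $k=0$ and injective for $k=1$.
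\end{theorem}

\begin{remark}\label{r:lef}
The hypothesis holds if $Z$ is the intersection of $c\le m-1$ ample effective divisors. Indeed $Y\setminus Z$ is then a union of $c$ affine open sets, so its cohomological dimension is at most $c-1$.
\end{remark}

\chapter{Decomposable logarithmic forms}

\section{Forms with a non-zero residue}

We begin with the second question of Cerveau and Lins Neto. Integrability plays no role in it.

\begin{theorem}\label{t:dec}
Let $\cD$ be an ample arrangement with normal crossings on $X$ and let $1\le p\le n-2$. Suppose that $\tau\in H^0(X,\wedge^pE)$ is decomposable at a general point of $X$ and that $\res_I\tau\ne0$ for some $I$. Then there are $\omega_1,\dots,\omega_p\in W$ such that $\tau=\omega_1\wedge\dots\wedge\omega_p$.
\end{theorem}

\begin{proof}
Let $Y=D_I$, which has dimension at least $2$, and let $\cJ$ be its ideal sheaf. The section $\tau$ of $\wedge^pE$ has no zeros near $Y$, and decomposability is a closed condition. So, on a neighbourhood of $Y$, $\tau$ generates the determinant of a subbundle $\cV\subset E$ of rank $p$. The map
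$$(\res_j)_{j\in I}:\cV|_Y\longrightarrow\cO_Y^p$$
has determinant $\res_I\tau$, hence it is an isomorphism.

For $t\ge1$ the sheaf $\cJ^t/\cJ^{t+1}$ is a direct sum of duals of ample line bundles on $Y$. Kodaira's vanishing theorem gives
$$H^1(Y,\cV\otimes\cJ^t/\cJ^{t+1})=0.$$
A frame of $\cV|_Y$ therefore lifts, one order at a time, to $p$ formal sections of $\cV$ along $Y$. We regard them as formal sections of $E$. By theorem \ref{t:lef} and remark \ref{r:lef} they come from $\omega_1,\dots,\omega_p\in W$. Each $\omega_k\wedge\tau$ vanishes to infinite order along $Y$, so it is zero.

Let $\Sigma$ be the locus where the $\omega_k$ are dependent as sections of $E$. Outside $\Sigma$ we get $\tau=g\,\omega_1\wedge\dots\wedge\omega_p$ for a regular function $g$. Since $\Sigma$ misses $Y$, we have $\dim\Sigma\le p-1\le n-3$. Thus $g$ extends to $X$ and is constant, and we can absorb it in $\omega_1$.
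\end{proof}

\section{The case of the projective space}

By lemma \ref{l:Pn}, the hypothesis on the residues is automatic on $\PP^n$.

\begin{corollary}\label{c:dec}
Let $\cD$ be an arrangement with normal crossings on $\PP^n$ and let $1\le p\le n-2$. Every logarithmic $p$-form with poles on $\cD$ that is decomposable at a general point is a product of $p$ elements of $W$. In particular this holds for every such form that defines a foliation of codimension $p$.
\end{corollary}

\begin{remark}
The bound on $p$ is sharp. All $(n-1)$-forms are decomposable at every point, while $\wedge^{n-1}W$ contains indecomposable elements as soon as $\ell\ge n+2$.
\end{remark}

\chapter{Deformations of logarithmic foliations}

In this chapter $\cD$ is an ample arrangement with normal crossings on $X$, and $2\le p\le n-2$.

\section{Non-resonant residues}

Let $V\subset W$ be a subspace of dimension $p$ and let $\lambda_j\in V^\vee$ be the restriction of $\res_j$.

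\begin{definition}\label{d:nonres}
We say that $V$ is \emph{admissible} if $\lambda_1,\dots,\lambda_\ell$ span $V^\vee$ and any two of them are linearly independent.

A \emph{base for the index $i$} is a set $I\subset\{1,\dots,\ell\}\setminus\{i\}$ such that $(\lambda_j)_{j\in I}$ is a basis of $V^\vee$. Given such a set, we write
$$\lambda_i=\sum_{j\in I}c_j\lambda_j,\qquad w(a)=1+\sum_{j\in I}a_jc_j\quad(a\in\ZZ^I).$$
An admissible $V$ is \emph{non-resonant} if every index has a base such that $w(a)\ne0$ whenever all $a_j\ge0$. It is \emph{strongly non-resonant} if the same is true whenever all $a_j\ge-1$.
\end{definition}

\begin{example}\label{e:exist}
Let $H$ be an ample line bundle, let $D_j=\{f_j=0\}$ with $f_j\in H^0(X,H^{d_j})$, and assume $\ell\ge p+2$. To give $p$ combinations of the $df_j/f_j$ that are forms on $X$ is the same as to give vectors $\lambda_1,\dots,\lambda_\ell\in\CC^p$ with $\sum d_j\lambda_j=0$. Any $p+1$ of these vectors can be prescribed freely. So each of the countably many conditions in definition \ref{d:nonres} fails only inside a proper closed subset, and a very general choice is strongly non-resonant.
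\end{example}

From now on $V$ is admissible, with basis $\omega_1,\dots,\omega_p$. Let $\Sigma$ be the locus where $V\otimes\cO_X\to E$ has rank less than $p$. On $X\setminus\Sigma$ the annihilator of $V$ is a subbundle $\cT\subset E^\vee$ of rank $n-p$. We put
$$U=X\setminus\Big(\Sigma\cup\bigcup_{|J|=3}D_J\Big),\qquad \eta=f\,\omega_1\wedge\dots\wedge\omega_p\in H^0(X,\Omega_X^p(D)),$$
where $f$ is the canonical section of $\cO_X(D)$.

\begin{lemma}\label{l:U}
We have $\dim(X\setminus U)\le n-3$. The form $\eta$ has no zeros on $U$, and its kernel there is $\cT$. The pair $\cF(\cD,V)=(\cO_X(D),\eta)$ is a foliation.
\end{lemma}

\begin{proof}
If $(\lambda_j)_{j\in I}$ is a basis of $V^\vee$, then $\Sigma$ misses $D_I$. Hence $\dim\Sigma\le p-1\le n-3$, which proves the first claim.

Let $x\in U$ lie on exactly $s\le2$ of the hypersurfaces, say on $D_k=\{z_k=0\}$ for $k\le s$. Choose the basis of $V$ so that $\lambda_k(\omega_m)=\delta_{km}$ for $k\le s$ and all $m$. The forms
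$$\alpha_k=z_k\omega_k\quad(k\le s),\qquad\alpha_m=\omega_m\quad(m>s)$$
are regular near $x$, and $\alpha_k\equiv dz_k$ modulo $z_k$ for $k\le s$. At $x$, the map $\Omega^1_X\to E$ kills $dz_1,\dots,dz_s$ and sends the $\alpha_m$, $m>s$, to independent vectors. So $\alpha_1,\dots,\alpha_p$ are independent at $x$, and their product is $\eta$ up to a unit.

A vector field $v$ killed by $\alpha_k$, $k\le s$, satisfies $v(z_k)\in(z_k)$. Thus the kernel of $\eta$ lies in $E^\vee$, and it equals $\cT$. Finally, (\ref{eq:fol}) holds because the $\omega_k$ are closed.
\end{proof}

\section{Lifting one hypersurface}

Fix an index $i$ and a base $I$ for it, and put $Z=D_i\cap D_I$. This is a smooth variety of dimension $n-p-1\ge1$, disjoint from $\Sigma$. Let $\cI\subset\cO_{D_i}$ be its ideal sheaf, and let
$$N=\cO_{D_i}(D_i)=\mathcal{H}om(\cO_X(-D_i),\cO_{D_i})$$
be the normal bundle of $D_i$. The sections $v$ of $\cT$ act on $N$ by Bott's partial connection
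$$(\nabla_vs)(z)=v(s(z))-s(v(z)).$$
They are tangent to all the $D_j$, so they preserve the subsheaves $\cI^tN$. The monomials $z^a=\prod_{j\in I}z_j^{a_j}$ in the local equations of the $D_j$ give a decomposition
\begin{equation}\label{eq:graded}
\cI^tN/\cI^{t+1}N=\bigoplus_{|a|=t}N_a,\qquad N_a=\cO_Z\Big(D_i-\sum_{j\in I}a_jD_j\Big),
\end{equation}
where $a\in\ZZ_{\ge0}^I$ and $|a|=\sum a_j$.

\begin{lemma}\label{l:xi}
Near each point of $Z$, the bundle $\cT$ has a frame of commuting vector fields, one of which, $\xi$, has the following property: $\nabla_\xi$ acts on each summand $N_a$ of (\ref{eq:graded}) as multiplication by $-w(a)$.
\end{lemma}

\begin{proof}
Let $x\in Z$ and let $J\supset I\cup\{i\}$ be the set of indices of the hypersurfaces through $x$. Complete their equations $z_j$, $j\in J$, to a system of coordinates by functions $y_k$. Let $(\omega_j)_{j\in I}$ be the basis of $V$ dual to $(\lambda_j)_{j\in I}$. Then
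$$\omega_j=\frac{dz_j}{z_j}+c_j\frac{dz_i}{z_i}+\sum_{m\in J\setminus(I\cup\{i\})}\lambda_m(\omega_j)\frac{dz_m}{z_m}+\beta_j,$$
with $\beta_j$ regular near $x$. It follows that the forms
$$\omega_j\quad(j\in I),\qquad\frac{dz_m}{z_m}\quad(m\in J\setminus I),\qquad dy_k$$
are a frame of $E$ near $x$. They are closed, so the vector fields of the dual frame commute. Those dual to the $dz_m/z_m$ and to the $dy_k$ form a frame of $\cT$.

Let $\xi$ be the one dual to $dz_i/z_i$. It is
\begin{equation}\label{eq:xi}
\xi=z_i\frac{\partial}{\partial z_i}-\sum_{j\in I}\big(c_j+\beta_j(\xi)\big)\,z_j\frac{\partial}{\partial z_j}.
\end{equation}
As an ordinary vector field $\xi$ vanishes on $Z$. Hence so do the functions $\beta_j(\xi)$, and $\xi(g)$ for every regular $g$. If $s(z_i)=gz^a$, we obtain
$$(\nabla_\xi s)(z_i)=\xi(gz^a)-gz^a\equiv-w(a)\,gz^a\pmod{\cI^{|a|+1}}.\qedhere$$
\end{proof}

Now let $(X_A,L_A,\eta_A)$ be a deformation of $(X,\cF(\cD,V))$. By remark \ref{r:kernel} and lemma \ref{l:U}, the kernel of $\eta_A$ on $U$ is an involutive subbundle $\cT_A\subset T_{X_A/A}$ that reduces to $\cT$.

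\begin{definition}
A \emph{lifting} of $D_i$ is an effective Cartier divisor $D_{i,A}\subset X_A$, flat over $A$, that reduces to $D_i$. It is \emph{invariant} if, on $U$, the sections of $\cT_A$ preserve its ideal.
\end{definition}

The next proposition is the heart of the paper.

\begin{proposition}\label{p:lift}
Assume that $w(a)\ne0$ for all $a\in\ZZ^I_{\ge0}$. Then, in every deformation of $(X,\cF(\cD,V))$, the hypersurface $D_i$ has exactly one invariant lifting.
\end{proposition}

\begin{proof}
The statement is clear over $\CC$. By induction, we may consider a deformation over a small extension $A'$ of $A$, and assume that $D_{i,A}$ is the unique invariant lifting over $A$. We have to show that it has exactly one invariant extension over $A'$.

\smallskip
\emph{Step 1: the defect of a local extension.}
Locally, an extension of $D_{i,A}$ is obtained by lifting an equation to a function $z'$ on $X_{A'}$. Let $z$ be the reduction of $z'$ to $X$. The local extensions form a torsor $\mathcal R$ under $N$, where $s\in N$ replaces $z'$ by $z'+\varepsilon s(z)$.

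Let $r$ be a local section of $\mathcal R$, with equation $z'$. Let $v$ be a local section of $\cT$ on $U$, and lift it to a section $v'$ of $\cT_{A'}$. Since $D_{i,A}$ is invariant, we can write
\begin{equation}\label{eq:defect}
v'(z')=h_vz'+\varepsilon g_v .
\end{equation}
By flatness the class of $g_v$ in $\cO_{D_i}$ is well defined. It does not depend on $v'$, because two choices differ by $\varepsilon$ times a section of $\cT$, which is tangent to $D_i$. It is linear in $v$, and multiplying $z'$ by a unit multiplies it by the same unit. So $\psi_r(v)(z)=g_v$ defines a local section $\psi_r$ of $\cT^\vee\otimes N$ on $D_i\cap U$, and $r$ is invariant if and only if $\psi_r=0$.

From (\ref{eq:defect}) we get, for a function $g$,
$$v'(z'+\varepsilon g)=h_v(z'+\varepsilon g)+\varepsilon\big(g_v+v(g)-h_vg\big),$$
and, for a second section $u$ of $\cT$,
$$[u',v'](z')\equiv\varepsilon\big(u(g_v)-h_ug_v\big)-\varepsilon\big(v(g_u)-h_vg_u\big)\pmod{z'}.$$
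Since $\cT_{A'}$ is involutive, $[u',v']$ is a lift of $[u,v]$ to $\cT_{A'}$. These two computations therefore say that
\begin{align}
\psi_{r+s}(v)&=\psi_r(v)+\nabla_vs,\label{eq:cob}\\
\psi_r([u,v])&=\nabla_u\psi_r(v)-\nabla_v\psi_r(u).\label{eq:coc}
\end{align}
By lemma \ref{l:U}, the complement of $U$ has codimension at least $2$ in $D_i$. So, by lemma \ref{l:hartogs}, $\psi_r$ extends to all points of $D_i\setminus\Sigma$ where $r$ is defined, and in particular to those of $Z$. Formulas (\ref{eq:cob}) and (\ref{eq:coc}) remain valid there by density.

\smallskip
\emph{Step 2: the formal solution along $Z$.}
Take an affine neighbourhood of a point of $Z$ carrying a frame as in lemma \ref{l:xi} and a section $r$ of $\mathcal R$. By hypothesis $\nabla_\xi$ is bijective on all the sheaves (\ref{eq:graded}). Hence it is bijective on each $N/\cI^tN$ and on the completion $\widehat N$. By (\ref{eq:cob}) there is a unique formal section $\widehat r=r+s$, with $s\in\widehat N$, such that $\psi_{\widehat r}(\xi)=0$.

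If $v$ is another member of the frame, then $[\xi,v]=0$ and (\ref{eq:coc}) gives
$$\nabla_\xi\psi_{\widehat r}(v)=\nabla_v\psi_{\widehat r}(\xi)=0 .$$
So $\psi_{\widehat r}(v)=0$. Thus $\widehat r$ is the unique formal section with $\psi_{\widehat r}=0$. This property does not involve the frame, so the local solutions glue to a global section $\widehat r$ of the completion of $\mathcal R$ along $Z$.

\smallskip
\emph{Step 3: algebraization.}
Inside $D_i$, the variety $Z$ is the intersection of $p$ ample divisors, and $p\le\dim D_i-1$. So theorem \ref{t:lef} applies. By step 2, the class of $\mathcal R$ in $H^1(D_i,N)$ vanishes on the completion. Hence it is zero, and $\mathcal R$ has a global section $r_0$. The difference $\widehat r-r_0$ is a global section of $\widehat N$, so it comes from some $s\in H^0(D_i,N)$.

Put $r=r_0+s$. Then $\psi_r$ is a section of a vector bundle on the irreducible variety $D_i\setminus\Sigma$, and it vanishes to infinite order along $Z$. So $\psi_r=0$ and $r$ is invariant. Any other invariant extension has the same completion $\widehat r$, and therefore coincides with $r$.
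\end{proof}

\section{Lifting the logarithmic forms}

Suppose that liftings $D_{j,A}\subset X_A$ of all the $D_j$ are given, and let $D_A$ be their sum. Their local equations are part of relative coordinates. So we have the vector bundle $E_A=\Omega^1_{X_A/A}(\log D_A)$, with residues $E_A\to\cO_{D_{j,A}}$. By a \emph{lifting} of $V$ we mean an $A$-submodule $V_A\subset H^0(X_A,E_A)$ generated by $p$ sections that reduce to a basis of $V$. We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\cD$ be an ample arrangement with normal crossings on a smooth projective variety $X$ of dimension $n$. Let $V\subset W$ be a non-resonant subspace of dimension $p$, with $2\le p\le n-2$. Let $(X_A,L_A,\eta_A)$ be any deformation of $(X,\cF(\cD,V))$.

Then there are unique liftings $D_{1,A},\dots,D_{\ell,A}$ and $V_A=\langle\omega_{1,A},\dots,\omega_{p,A}\rangle$ such that
\begin{equation}\label{eq:main}
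(L_A,\eta_A)\cong\big(\cO_{X_A}(D_A),\;f_A\,\omega_{1,A}\wedge\dots\wedge\omega_{p,A}\big),
\end{equation}
where $f_A$ is the canonical section of $\cO_{X_A}(D_A)$.
\end{theorem}

\begin{proof}
Let $D_{j,A}$ be the invariant liftings given by proposition \ref{p:lift}. On $U$ we then have an inclusion $\cT_A\subset E_A^\vee$. It reduces to $\cT\subset E^\vee$, so it is the inclusion of a subbundle. Its annihilator is a subbundle $\cV_A\subset E_A|_U$ that reduces to $V\otimes\cO_U$. All these objects are compatible with passing to quotients of $A$.

We claim that $H^0(U,\cV_A)\to H^0(U,V\otimes\cO_U)=V$ is surjective. It is enough to show that, for a small extension $B'\to B$ between quotients of $A$, every section $\omega$ of $\cV_B$ on $U$ lifts to $\cV_{B'}$. The obstruction is a class
$$o\in H^1(U,V\otimes\cO_U)=V\otimes H^1(X,\cO_X),$$
where the equality comes from lemmas \ref{l:hartogs} and \ref{l:U}. Consider the restriction map
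$$\pi_j:H^1(X,\cO_X)\longrightarrow H^1(D_j,\cO_{D_j})\longrightarrow H^1(D_j\cap U,\cO_{D_j}).$$
The first arrow is injective by Kodaira's theorem, and the second one by lemma \ref{l:hartogs}.

The class $(\lambda_j\otimes\pi_j)(o)$ is the obstruction to lifting the function $\res_j\omega$ from $D_{j,B}\cap U$ to $D_{j,B'}\cap U$. By lemma \ref{l:hartogs} this function extends to $D_{j,B}$, so it is a constant in $B$, and constants lift. Hence $(\lambda_j\otimes\pi_j)(o)=0$ for all $j$. The $\pi_j$ are injective and the $\lambda_j$ span $V^\vee$, so $o=0$. This proves the claim.

Choose sections $\omega_{k,A}$ of $\cV_A$ that reduce to the $\omega_k$. They form a frame of $\cV_A$ and, by lemma \ref{l:hartogs}, they extend to sections of $E_A$ on $X_A$. On $U$, both $\eta_A$ and $f_A\,\omega_{1,A}\wedge\dots\wedge\omega_{p,A}$ have no zeros and are killed by contraction with $\cT_A$. So they identify $L_A^{-1}$ and $\cO_{X_A}(-D_A)$ with the same line subbundle of $\Omega^p_{X_A/A}$. This gives the isomorphism (\ref{eq:main}) on $U$. It extends to $X_A$, together with its inverse, by lemma \ref{l:hartogs}.

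For uniqueness, take any liftings satisfying (\ref{eq:main}). On $U$, the annihilator of $V_A$ in $E_A^\vee$ is a vector bundle that maps to $\cT_A$. This map is an isomorphism, since it is one modulo the maximal ideal. So the $D_{j,A}$ are invariant, and they are unique by proposition \ref{p:lift}. Moreover $V_A$ generates $\cV_A$ and $H^0(U,\cO_{X_A})=A$, so $V_A=H^0(U,\cV_A)$.
\end{proof}

\begin{corollary}\label{c:families}
Let $\mathcal X\to S$ be a smooth projective morphism of schemes of finite type over $\CC$. Let $\mathcal L$ be a line bundle on $\mathcal X$, and let $\eta_S$ be a section of $\Omega^p_{\mathcal X/S}\otimes\mathcal L$ satisfying (\ref{eq:fol}). Suppose that the fibre over a closed point $s$ is a foliation $\cF(\cD,V)$ as in theorem \ref{t:main}. Then the family is of the form (\ref{eq:main}) over an \'etale neighbourhood of $s$. In particular, all the fibres over a Zariski neighbourhood of $s$ are logarithmic foliations.
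\end{corollary}

\begin{proof}
Apply theorem \ref{t:main} to the rings $\cO_{S,s}/\mathfrak m_s^t$. By uniqueness the liftings are compatible, and we can choose compatible bases of the modules $V_A$. The isomorphisms (\ref{eq:main}) are then uniquely determined, hence compatible too. By Grothendieck's existence theorem, the divisors, the forms and the isomorphism exist over the completion of $\cO_{S,s}$. Such data define a functor locally of finite presentation, so we conclude by Artin's approximation theorem, \cite[Theorem 1.12]{Ar}.
\end{proof}

\begin{remark}
Some condition on the residues is needed in theorem \ref{t:main}. If $\cD$ consists of $p+1$ hyperplanes in $\PP^n$, then $V=W$ is admissible and all $c_j=-1$. The leaves are the fibres of a linear projection. Any $p+1$ general hyperplanes through its centre give the same foliation, so uniqueness fails.
\end{remark}

\chapter{Logarithmic foliations in the projective space}

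Let $2\le p\le n-2$. Fix positive integers $\mathbf d=(d_1,\dots,d_\ell)$ with sum $d$. By lemma \ref{l:Pn}, for every arrangement with normal crossings of these degrees we can identify $W$ with $\{\lambda\in\CC^\ell\mid\sum d_j\lambda_j=0\}$. If $\ell\le p$ there are no non-zero logarithmic $p$-forms, and the case $\ell=p+1$ is the subject of \cite{CPV}. So we assume $\ell\ge p+2$.

\section{The logarithmic components}

Let
$$M_{\mathbf d}\subset\prod_{j=1}^{\ell}\PP H^0(\PP^n,\cO(d_j))\times\mathrm{Gr}(p,W)$$
be the open set of pairs $(\cD,V)$ such that $\cD$ has normal crossings and $V$ is admissible. By lemma \ref{l:U}, formula (\ref{eq:eta}) defines a morphism
$$\rho:M_{\mathbf d}\longrightarrow\Fol_p(n,d).$$
We denote by $\Log_p(\mathbf d)$ the closure of its image. By corollary \ref{c:dec}, it contains every point of $\Fol_p(n,d)$ given by a logarithmic $p$-form whose poles have normal crossings and degrees $\mathbf d$.

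\begin{theorem}\label{t:comp}
The morphism $\rho$ is \'etale at every point $(\cD,V)$ with $V$ non-resonant. Consequently $\Log_p(\mathbf d)$ is an irreducible component of $\Fol_p(n,d)$, this scheme is generically reduced along it, and
$$\dim\Log_p(\mathbf d)=\sum_{j=1}^{\ell}\binom{n+d_j}{n}-\ell+p(\ell-1-p).$$
\end{theorem}

\begin{proof}
A lifting of $D_j$ to $\PP^n_A$ is given by a form $f_{j,A}$ of degree $d_j$, unique up to a unit of $A$. The map $\lambda\mapsto\sum\lambda_j\,df_{j,A}/f_{j,A}$ embeds $W\otimes A$ in $H^0(\PP^n_A,E_A)$, as we see by taking residues. It is an isomorphism, because $E_A$ is an iterated extension of $\dim_\CC A$ copies of $E$. So the $A$-points of $M_{\mathbf d}$ centred at $(\cD,V)$ are exactly the liftings of $\cD$ and $V$.

An $A$-point of $\Fol_p(n,d)$ centred at $\rho(\cD,V)$ is a deformation $(\PP^n_A,\cO(d),\eta_A)$, with $\eta_A$ taken up to units of $A$. By theorem \ref{t:main}, $\rho$ gives a bijection between these two sets for every $A$. Hence it induces an isomorphism of complete local rings, that is, it is \'etale at $(\cD,V)$.

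Non-resonant points exist by example \ref{e:exist}. So the image of the smooth irreducible variety $M_{\mathbf d}$ contains a non-empty smooth open subset of $\Fol_p(n,d)$, of dimension $\dim M_{\mathbf d}$. The remaining statements follow.
\end{proof}

\section{A Torelli type theorem}

We now show that the poles can be recovered globally, and not only infinitesimally.

\begin{theorem}\label{t:torelli}
Let $\cD$ and $\cD'$ be arrangements with normal crossings on $\PP^n$, and let $V$ and $V'$ be admissible spaces of forms for them. If $V$ is strongly non-resonant and $\cF(\cD,V)=\cF(\cD',V')$, then $\cD=\cD'$ and $V=V'$.
\end{theorem}

\begin{proof}
The equations $f$ and $f'$ of the two arrangements have the same degree, and we may assume that the two foliations are given by the same $\eta$. Both $\eta/f$ and $\eta/f'$ are closed. So the rational function $g=f'/f$ satisfies $dg\wedge\eta=0$, and $v(g)=0$ for all sections $v$ of $\cT$.

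Fix an index $i$ and a base $I$ as in the definition of strong non-resonance. Choose a point of $Z=D_i\cap D_I$ that lies on no further hypersurface of $\cD$. Near this point
$$g=\frac{h}{z_i\prod_{j\in I}z_j}$$
with $h$ regular. By (\ref{eq:xi}), the equation $\xi(g)=0$ reads
$$\xi(h)=\Big(1-\sum_{j\in I}\big(c_j+\beta_j(\xi)\big)\Big)h .$$
Suppose that $h|_{D_i}\ne0$, and let $z^a$ be a monomial that occurs in its initial form along $Z$. Comparing the coefficients of $z^a$ we find $-\sum a_jc_j=1-\sum c_j$, that is
$$1+\sum_{j\in I}(a_j-1)c_j=0 .$$
This contradicts the hypothesis. Therefore $f'$ vanishes on every $D_i$. Since $f$ and $f'$ have the same degree, $\cD=\cD'$. Finally, $V$ and $V'$ both consist of the elements of $W$ that vanish on $\cT$, so they are equal.
\end{proof}

\begin{corollary}
The component $\Log_p(\mathbf d)$ is birational to the quotient of $M_{\mathbf d}$ by the permutations of hypersurfaces of equal degree. Different partitions of $d$ with at least $p+2$ parts give different components. In particular, for fixed $n$ and $p$, the number of irreducible components of $\Fol_p(n,d)$ is at least $\exp\big((1+o(1))\,\pi\sqrt{2d/3}\,\big)$ as $d\to\infty$.
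\end{corollary}

\begin{proof}
A very general point of $M_{\mathbf d}$ is strongly non-resonant. By theorem \ref{t:torelli}, the fibre of $\rho$ through it is its orbit under the permutations, which gives the first statement.

If $\Log_p(\mathbf d)=\Log_p(\mathbf d')$, a very general member comes both from a strongly non-resonant point of $M_{\mathbf d}$ and from a point of $M_{\mathbf d'}$. So the two partitions agree, again by theorem \ref{t:torelli}. Only $O(d^p)$ partitions of $d$ have at most $p+1$ parts, and the estimate follows from the Hardy--Ramanujan formula.
\end{proof}

\section{A finite set of conditions}

Non-resonance involves infinitely many inequalities. On $\PP^n$ all but finitely many of them can be dropped. Put
$$b=\begin{cases}0&\text{if } p\le n-3,\\ \max(0,\,d-n-1)&\text{if } p=n-2,\end{cases}$$
and write $a\cdot\mathbf d=\sum_{j\in I}a_jd_j$.

\begin{theorem}\label{t:finite}
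Let $(\cD,V)\in M_{\mathbf d}$. Suppose that every index $i$ has a base $I$ such that $w(a)\ne0$ for all $a\in\ZZ^I_{\ge0}$ with $a\cdot\mathbf d\le d_i+b$. Then $\rho$ is \'etale at $(\cD,V)$, and $\Fol_p(n,d)$ is smooth at $\cF(\cD,V)$.
\end{theorem}

\begin{proof}
In theorems \ref{t:main} and \ref{t:comp}, non-resonance was used only through proposition \ref{p:lift}. So it is enough to prove the conclusion of that proposition for $X_A=\PP^n_A$. We keep its notation and its first step. Now $N_a=\cO_Z(d_i-a\cdot\mathbf d)$.

By (\ref{eq:xi}), the restriction of $\xi$ to $Z$, as a section of $E^\vee|_Z$, is $\res_i-\sum c_j\res_j$. So it is defined on the whole of $Z$. The other fields of lemma \ref{l:xi} induce a frame of $T_Z(-\log\Delta)$, where $\Delta$ is cut on $Z$ by the remaining hypersurfaces. This gives an exact sequence
$$0\longrightarrow\Omega^1_Z(\log\Delta)\longrightarrow\cT^\vee|_Z\longrightarrow\cO_Z\longrightarrow0 .$$
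If $\dim Z\ge2$, the residue sequence and the Akizuki--Nakano vanishing theorem show that the negative twists of $\Omega^1_Z(\log\Delta)$ have no sections. If $\dim Z=1$, then $\Omega^1_Z(\log\Delta)=\cO_Z(d-n-1)$. In both cases
\begin{equation}\label{eq:van}
H^0(Z,\cT^\vee\otimes N_a)=0\qquad\text{if } a\cdot\mathbf d>d_i+b .
\end{equation}

By lifting the coefficients of an equation of $D_{i,A}$ we get a global section $r$ of $\mathcal R$. Suppose that $\psi_r$ vanishes to order at least $t\ge0$ along $Z$. Let $\psi_a\in H^0(Z,\cT^\vee\otimes N_a)$, $|a|=t$, be the components of its term of order $t$.

The variety $Z$ is a complete intersection of positive dimension. So, for $a\cdot\mathbf d\le d_i$, there is a form $g_a$ of degree $d_i-a\cdot\mathbf d$ that restricts to $\psi_a(\xi)/w(a)$. For the other $a$ we have $\psi_a(\xi)=0$, because $N_a$ has no sections. Replace $r$ by
$$r+\sum_{|a|=t,\ a\cdot\mathbf d\le d_i}g_a\prod_{j\in I}f_j^{a_j}.$$
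By (\ref{eq:cob}) and lemma \ref{l:xi}, the new $\psi_r$ still vanishes to order at least $t$, and now all $\psi_a(\xi)=0$. Then (\ref{eq:coc}) gives $w(a)\psi_a=0$. So $\psi_a=0$: this follows from the hypothesis if $a\cdot\mathbf d\le d_i+b$, and from (\ref{eq:van}) otherwise. Hence $\psi_r$ vanishes to order at least $t+1$.

For $t>d_i$ this procedure no longer changes $r$. After finitely many steps we thus reach an $r$ such that $\psi_r$ vanishes to every order, and this $r$ is invariant.

Two invariant extensions differ by a section $s$ of $N$ with $\nabla_\xi s=0$. If $s\ne0$, its initial form along $Z$ has a non-zero component in some $H^0(Z,N_a)$. This forces $a\cdot\mathbf d\le d_i$ and $w(a)=0$, against the hypothesis.
\end{proof}

\begin{example}
Assume that $d_1=\dots=d_\ell$ and $p\le n-3$. Then the hypothesis of theorem \ref{t:finite} asks only that each $\lambda_i$ have no coordinate equal to $-1$ in some basis of $V^\vee$ chosen among the other $\lambda_j$.
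\end{example}

\end{document}
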